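\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\tO}{\widetilde O}

\begin{document}
\title{\bf Optimal strong approximation of martingale tail sums for the path length in random trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The normalized path length $S_n$ of a linear recursive or $m$-ary increasing tree is a martingale with a limit $S$. Sulzbach proved a central limit theorem and a law of the iterated logarithm for $S_n-S$. For all these trees we show that, almost surely,
$S_n-S=B((\theta\log n+\Xi)/n)+O((\log n)/n)$.
Here $\theta$ is a constant, $\Xi$ is determined by the profile, and $B$ is a Brownian motion independent of $(S,\Xi)$. The order of the error is optimal. With a deterministic clock, the best possible error is $n^{-1/2}(\log n)^{-1+o(1)}$. Consequences include an integral test for upper functions, Chung's law, and convergence of all moments for every value of the parameters.
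\end{abstract}

\section{Introduction and main results}

Write $D_n$ for the depth of the $n$-th node of a growing rooted tree and $P_n=D_1+\dots+D_n$ for the path length. In a binary search tree, $P_n$ is the number of comparisons made by Quicksort. For the trees studied here, $P_n$ has a deterministic term of order $n\log n$, a random term of order $n$, and Gaussian fluctuations of order $\sqrt{n\log n}$. We describe the entire trajectory of these fluctuations up to an error $O(\log n)$, the cost of a single insertion.

\medskip\textsc{Results in the literature.}
R\'egnier \cite{Re} found the path length martingale in binary search trees. Neininger \cite{Ne} proved that its distance to the limit is asymptotically normal. Further proofs are due to Fuchs \cite{Fu} and, for a stronger mode of convergence, to Gr\"ubel and Kabluchko \cite{GK}. The work closest to ours is that of Sulzbach \cite{Su}. Using Heyde's theorems \cite{He}, he obtained the central limit theorem and the law of the iterated logarithm for the whole family defined below. He also proved convergence of moments for integer $\beta$ and expected this restriction to be unnecessary. Analogous limit laws hold for urns \cite{KS} and branching random walks \cite{IK}. For recent first-order results in weighted trees see \cite{GW}. We know of no earlier Brownian approximation of the path length tail sums with a rate.

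\medskip\textsc{Probabilistic model.}
Fix either $\beta\in[0,\infty)$ and $m=1$, or $\beta=-1$ and an integer $m\ge2$. Start from a root, and attach each new node to an existing node $v$ with probability proportional to $\beta d_v+m$, where $d_v$ is the current outdegree of $v$. The pairs $(\beta,m)=(0,1),(1,1),(-1,2)$ give recursive trees, plane-oriented recursive trees and binary search trees. Put
\[
\theta=\frac m{\beta+m}\in(0,2],\qquad a_n=n-1+\theta .
\]

\medskip\textsc{Object of study.}
The martingale $S_n=(P_n-\E P_n)/a_n$ converges almost surely to a limit $S$. Let $\pi_n$ be the conditional law of $D_{n+1}$ given the first $n$ trees, and let $\mu_n$ and $V_n$ be its mean and variance. We set
\[
\Xi_n=V_n-\theta\log n+\theta,\qquad t_n(x)=\frac{\theta\log n+x}{n}.
\]
The sequence $\Xi_n$ has an almost sure limit $\Xi$. Such limiting cumulants of the profile also occur in the Edgeworth expansions of \cite{KMS}.

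\medskip\textsc{Main results.}
All statements hold for all admissible $\beta,m$. We allow extensions of the probability space. In almost sure statements, implied constants may be random.

\begin{thm}\label{main}
The pair $(S,\Xi)$ has a density. There is a standard Brownian motion $B$, independent of $(S,\Xi)$, such that almost surely
\[
S_n-S=B\Big(\frac{\theta\log n+\Xi}{n}\Big)+O\Big(\frac{\log n}{n}\Big),\qquad n\to\infty .
\]
\end{thm}

No mixture of centered Gaussian processes achieves an error $o((\log n)/n)$. More generally, let $c_*>\theta$ solve $c_*\log(c_*/\theta)-c_*+\theta=1$.

\begin{thm}\label{lower}
Let $(G_n)$ be any random sequence with the same law as $(-G_n)$, coupled with the trees in any way. With probability at least $1/2$,
\[
\limsup_{n\to\infty}\frac n{\log n}\,|S_n-S-G_n|\ge\frac{c_*-\theta-\sqrt{2\theta}}4>0 .
\]
\end{thm}

The variable $\Xi$ is invisible in the central limit theorem, but it cannot be dropped from Theorem \ref{main}.

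\begin{thm}\label{det}
Let $\varepsilon>0$. There is a standard Brownian motion $B'$ such that almost surely
\[
S_n-S=B'\Big(\frac{\theta\log n}n\Big)+O\big(n^{-1/2}(\log n)^{-1+\varepsilon}\big).
\]
For every standard Brownian motion $B'$ and every deterministic sequence $0\le s_n\to0$, the event $S_n-S=B'(s_n)+O(n^{-1/2}(\log n)^{-1-\varepsilon})$ has probability zero.
\end{thm}

Parts (i) and (ii) of the following corollary contain Theorems 1 and 2 of \cite{Su}.

\begin{cor}\label{cor}
Let $Z_n=\sqrt{n/(\theta\log n)}\,(S_n-S)$.
\begin{itemize}
\item[(i)] $Z_n$ converges to the standard normal law, in distribution and with all moments.
\item[(ii)] If $b_n>0$ is nondecreasing, then $\PP(Z_n>b_n\text{ infinitely often})$ is $0$ or $1$ according as $\sum_n n^{-1}b_ne^{-b_n^2/2}$ converges or diverges. The same holds for $-Z_n$.
\item[(iii)] Almost surely, $\displaystyle\liminf_{n\to\infty}\sqrt{\frac{n\log\log n}{\theta\log n}}\,\sup_{k\ge n}|S_k-S|=\frac\pi{\sqrt8}$.
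\end{itemize}
\end{cor}

\medskip\textsc{A coupling for independent summands.}
Call a finitely supported law $\nu$ on $\mathbb Z$ \emph{$(\lambda,r)$-regular} if $f(z)=\sum_x\nu(x)e^{zx}$ satisfies
\begin{itemize}
\item[\textbf{R1.}] $f=e^\varphi$ on $|z|\le3r$, with $\varphi$ holomorphic, $\varphi(0)=0$ and $|\varphi|\le\lambda/r$;
\item[\textbf{R2.}] $|f(u+\mathrm iv)|\le f(u)e^{-r\lambda v^2}$ for real $|u|\le r$, $|v|\le\pi$.
\end{itemize}

\begin{prop}\label{kmt}
Let $Y_1,\dots,Y_L$ be independent, with finitely supported laws on $\mathbb Z$ and variances $\sigma_i^2$. There are independent standard normal variables $\zeta_1,\dots,\zeta_L$, measurable functions of the $Y_i$, their laws and an independent uniform variable, with the following property. If $0<r<1$, $\lambda\ge C(r)$, $L\le e^\lambda$ and all the laws are $(\lambda,r)$-regular, then
\[
\PP\Big(\max_{k\le L}\Big|\sum_{i\le k}(Y_i-\E Y_i-\sigma_i\zeta_i)\Big|>C(r)\lambda\Big)\le e^{-2\lambda}.
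\]
\end{prop}

The proof uses the dyadic scheme of Koml\'os, Major and Tusn\'ady \cite{KMT}. The point is that the bound does not contain the factor $\sigma_i\asymp\sqrt\lambda$. G\"otze and Zaitsev \cite{GZ} obtained a gain of this kind for smooth, almost Gaussian summands.

\medskip\textsc{Tools in the proof.}
We divide each dyadic interval $(N,2N]$ into blocks of length about $N^{3/5}$ and apply Proposition \ref{kmt} in each block. To prevent the errors from accumulating, we add the error of one block as a drift to the Gaussian variables of the next. This changes their law in an absolutely continuous way, and Goldstein's coupling theorem restores the exact law.

Independence of $(S,\Xi)$ needs a further step. Before coupling the depths in $(N,2N]$, we reveal a noisy version of the increment of $\Xi_n-(1+2\theta)S_n$ over this interval. This supplies a second, independent Gaussian sequence.

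\section{Proofs of Theorems \ref{main}, \ref{lower} and \ref{det}}

We write $X_n=\tO(b_n)$ if, almost surely, $X_n=O(b_nn^\varepsilon)$ for every $\varepsilon>0$, uniformly in any further indices. For signed measures, $\|\cdot\|$ is the $\ell^1$ norm.

\subsection{Preliminaries}

An insertion at depth $D_n$ adds weight $\beta$ for future insertions at depth $D_n$, and weight $m$ at depth $D_n+1$. Hence $\pi_1=\delta_1$ and
\begin{equation}\label{rec}
a_n\pi_n=a_{n-1}\pi_{n-1}+(1-\theta)\delta_{D_n}+\theta\delta_{D_n+1},\qquad n\ge2.
\end{equation}
Only the depths matter. We may therefore assume that $D_n$ is the $U_n$-quantile of $\pi_{n-1}$, with $U_2,U_3,\dots$ independent and uniform on $(0,1)$. Let $\cF_n=\sigma(U_2,\dots,U_n)$ and $\xi_n=D_n-\mu_{n-1}$. The first two moments of \eqref{rec} give $a_n\mu_n=P_n+\theta n$ and
\[
\mu_n-\mu_{n-1}=\frac{\xi_n+\theta}{a_n},\qquad
V_n-V_{n-1}=\frac{\xi_n^2-V_{n-1}+2\theta\xi_n+\theta}{a_n}-\frac{(\xi_n+\theta)^2}{a_n^2}.
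\]
Thus $S_n=\mu_n-\E\mu_n$ and, with a deterministic implied constant,
\begin{equation}\label{incr}
S_n-S_{n-1}=\frac{\xi_n}{a_n},\qquad
\Xi_n-\Xi_{n-1}=\frac{\xi_n^2-V_{n-1}+2\theta\xi_n}{a_n}+O\Big(\frac{1+\xi_n^2}{n^2}\Big).
\end{equation}
Let $\rho_{k,n}$ be the convolution of the Bernoulli laws with means $\theta/a_i$, $k<i\le n$. By \eqref{rec},
\[
\pi_{k,n}:=\E[\pi_n\mid\cF_k]=\pi_k*\rho_{k,n}.
\]
In particular we recover the known fact that $D_{n+1}$ has law $\rho_{0,n}$. By Rosenthal's inequality, $\|\xi_n\|_p\le2\|D_n-\E D_n\|_p=O(\sqrt{\log n})$ for $p\ge2$. The main terms in \eqref{incr} are martingale differences. So $\Xi_n$ converges almost surely, and Burkholder's inequality gives
\begin{equation}\label{mom}
\|S_n-S\|_p=O\big(\sqrt{(\log n)/n}\big),\qquad\|\Xi_n-\Xi\|_p=O(n^{-1/2}\log n).
\end{equation}
By the Borel--Cantelli lemma, almost surely,
\begin{equation}\label{xi}
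\Xi_n-\Xi=\tO(n^{-1/2}),\qquad \Xi_{2^J}-\Xi=O(2^{-J/2}J^{5/4}).
\end{equation}

We need two facts about Gaussian sequences. Random vectors $g_k$, of possibly varying dimension, are \emph{Gaussian innovations} for a filtration $(\mathcal H_k)$ if $g_k$ is standard Gaussian, $\mathcal H_k$-measurable and independent of $\mathcal H_{k-1}$. The first fact is a discrete form of the theorems of Kakutani and Girsanov.

\begin{lem}\label{gir}
Let $g_k$ be Gaussian innovations. Let $A_k,h_k$ be predictable matrices and vectors such that $\|A_k-\mathrm{Id}\|_{HS}\le1/2$ and $\sum_k(\|A_k-\mathrm{Id}\|_{HS}^2+|h_k|^2)$ is bounded by a constant. Then $g_k'=A_kg_k+h_k$ are Gaussian innovations under a probability measure equivalent to the original one.
\end{lem}

\begin{proof}
The positive martingale $W_k=\prod_{j\le k}|\det A_j|\,e^{(|g_j|^2-|g'_j|^2)/2}$ is the required density up to time $k$. Both $\E[W_k\log W_k]$ and $\E[-\log W_k]$ are expected sums of relative entropies of Gaussian laws, the $j$-th being $O(\|A_j-\mathrm{Id}\|_{HS}^2+|h_j|^2)$. Both are therefore bounded. The first bound makes $W_k$ uniformly integrable. The second bounds $\E|\log W_k|$, so the limit is positive.
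\end{proof}

Let $\mathbb G$ be the standard Gaussian product measure on $\R^{\mathbb N}$. A \emph{tail set} is a Borel subset of $\R^2\times\R^{\mathbb N}$ that is invariant under changes of finitely many coordinates of the second factor. It is \emph{null} if it is null for $\mathrm{Leb}\otimes\mathbb G$.

\begin{lem}\label{gold}
Suppose that $\PP((X,\gamma)\in T)=0$ for every null tail set $T$. Then there is $\gamma^*$ with law $\mathbb G$, independent of $X$, such that almost surely $\gamma_i^*=\gamma_i$ for all large $i$.
\end{lem}

\begin{proof}
The sections $T_x$ of a tail set have $\mathbb G$-measure $0$ or $1$. With $H=\{x:\mathbb G(T_x)=1\}$, the symmetric difference of $T$ and $H\times\R^{\mathbb N}$ is a null tail set. Hence $\PP((X,\gamma)\in T)=\PP(X\in H)$. The same identity holds if $\gamma$ is replaced by a sequence with law $\mathbb G$ independent of $X$.

Goldstein's theorem (\cite{Go}, \cite[Chapter 4]{Th}) states that two random sequences in a Polish space whose laws agree on the tail $\sigma$-field can be coupled so as to coincide eventually. Apply it to $(X,\gamma_i)_{i\ge1}$ and its independent counterpart.
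\end{proof}

\subsection{The profile}

We use one known property of the normalized profile polynomial
\[
M_n(s)=\sum_x\pi_n(x)s^x\Big/\prod_{i\le n}\big(1+\theta(s-1)/a_i\big).
\]
Almost surely, it converges uniformly in a complex neighborhood of $s=1$. See \cite[Section 2.2]{Su}, where this is derived from results of Katona and Schopp.

\begin{lem}\label{prof}
Almost surely, the following hold for all large $n$.
\begin{itemize}
\item[(a)] $\pi_n$ is supported in $[0,11\log n]$, and $\sum_{x>19\log n}e^{x/2}\pi_{k,n}(x)\le n^{-2}$ for all $k\le n$.
\item[(b)] $\|\pi_n-\pi_{k,n}\|=\tO\big(\sqrt{(n-k)/(kn)}\big)$ for $k\le n$.
\item[(c)] For some random $r>0$ not depending on $n$, every law $\nu$ on $\mathbb Z\cap[0,20\log n]$ with $\|\nu-\pi_n\|\le n^{-1/3}$ is $(\log n,r)$-regular. Its first four cumulants are $\theta\log n+O(1)$, uniformly in $\nu$.
\end{itemize}
\end{lem}

\begin{proof}
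(a) We have $\E e^{D_{n+1}}=O(n^{\theta(e-1)})=O(n^{3.5})$. So $\PP(D_n>10\log n)$ and the expectation of the sum in (a) are both $O(n^{-6})$. Apply Markov's inequality and the Borel--Cantelli lemma.

(b) By \eqref{rec},
\[
\pi_n-\pi_{k,n}=\sum_{k<i\le n}a_i^{-1}(\delta_{D_i}-\pi_{i-1})*\big((1-\theta)\delta_0+\theta\delta_1\big)*\rho_{i,n}.
\]
At each point $x$, the summands are martingale differences bounded by $C/i$. Azuma's inequality shows that, eventually, the sum is at most $C'\sqrt{\log n}\sqrt{(n-k)/(kn)}$ in absolute value for all $k,x\le n$. Sum over $x\le19\log n$ and use (a).

(c) Put $\lambda=\log n$. As $M_n(1)=1$, there is a random $r_1\in(0,1/200)$ such that eventually $|M_n(e^z)-1|\le1/2$ for $|z|\le r_1$. On this disc, the Laplace transform of $\pi_n$ is $\exp(\theta\lambda(e^z-1)+O(1))$. The transform $f$ of $\nu$ differs from it by at most $n^{-1/3+20r_1}$, which is of smaller order. Therefore
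\[
\varphi(z)=\log f(z)=\theta\lambda(e^z-1)+O(1),\qquad|z|\le r_1 .
\]
This gives \textbf{R1}. Cauchy's estimates give the cumulants, and also $\Re\varphi''\ge\theta\lambda/2$ for $|z|\le r_1/2$. Taylor's formula then yields \textbf{R2} for $|v|\le r_1/4$ and small $r$.

For $r_1/4\le|v|\le\pi$ and $|u|\le r$, compare $\nu$ with $\pi_k*\rho_{k,n}$, where $k=\lfloor\sqrt n\rfloor$. By (a), (b) and $|1+z|\le\exp(\Re z+|z|^2/2)$,
\[
|f(u+\mathrm iv)|\le n^{-1/5+20r}+Cn^{11r+\theta(e^u\cos v-1)/2},\qquad f(u)\ge n^{-20r}.
\]
If $r$ is small enough in terms of $r_1$ and $\theta$, the ratio is eventually at most $n^{-r\pi^2}$.
\end{proof}

\subsection{Proof of Proposition \ref{kmt}}

\emph{Construction.}
If some $\sigma_i$ vanishes, take the $\zeta_i$ independent of the $Y_i$. Otherwise, for an interval $I$, put $X_I=\sum_{i\in I}(Y_i-\E Y_i)$ and $w_I=\mathrm{Var}\,X_I$. Split $I_*=\{1,\dots,L\}$ recursively, down to singletons, each interval $I$ into parts $I',I''$ whose lengths differ by at most one.

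Let $\zeta_*$ be the standard normal variable obtained from $X_{I_*}$ by the randomized quantile transformation. Obtain $\zeta_I$ likewise from $X_{I'}$, using its conditional law given $X_I$. This is also its conditional law given all earlier splits, so these normal variables are independent. Put $\bar w_I=w_{I'}w_{I''}/w_I$ and
\[
G_{I_*}=\sqrt{w_{I_*}}\,\zeta_*,\qquad G_{I'}=\frac{w_{I'}}{w_I}G_I+\sqrt{\bar w_I}\,\zeta_I,\qquad G_{I''}=G_I-G_{I'}.
\]
This is L\'evy's construction, so the $\zeta_i=G_{\{i\}}/\sigma_i$ are independent and standard normal. From now on the laws are regular, and constants depend only on $r$.

\medskip\emph{Local estimates.}
Let $X=X_I$, $w=w_I$ and $\varphi_I(z)=\log\E e^{zX}$. By \textbf{R1}, \textbf{R2} and Cauchy's estimates, $\varphi_I''(u)\asymp w\asymp|I|\lambda$ for real $|u|\le r$, and $|\varphi_I'''(z)|\le Cw$ for $|z|\le2r$. Chernoff's bound gives
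\begin{equation}\label{cher}
\PP(|X|\ge x)\le2\exp(-c\min(x^2/w,x)).
\end{equation}
For $x$ in the lattice of $X$ with $|x|\le\varepsilon w$ and $\varepsilon$ small, we claim that
\begin{equation}\label{loc}
\PP(X=x)=\frac1{\sqrt{2\pi w}}\exp\Big(-\frac{x^2}{2w}+O\Big(\frac{|x|^3}{w^2}+\frac1{\sqrt w}\Big)\Big).
\end{equation}
Choose $u=x/w+O(x^2/w^2)$ with $\varphi_I'(u)=x$. Then
\[
\PP(X=x)=\frac{e^{\varphi_I(u)-ux}}{2\pi}\int_{-\pi}^\pi\frac{\E e^{(u+\mathrm iv)X}}{\E e^{uX}}\,e^{-\mathrm ivx}\,dv .
\]
The integrand is bounded by $e^{-cwv^2}$. For $|v|\le w^{-1/3}$ it equals $e^{-\varphi_I''(u)v^2/2}(1+O(w|v|^3))$. The integral is thus $(2\pi/\varphi_I''(u))^{1/2}(1+O(w^{-1/2}))$, and Taylor's formula gives \eqref{loc}.

\medskip\emph{Quantile estimates.}
Let $X$ be any variable on a translate of $\mathbb Z$ satisfying \eqref{loc}, with $w$ large. Assume also $\PP(|X|>\varepsilon w)\le Ce^{-cw}$, where $\varepsilon$ is so small that the cubic error in \eqref{loc} is at most $x^2/(32w)$. For a lattice point $0\le x\le\varepsilon'w$ and $z=x/\sqrt w$, both $\PP(X\ge x)$ and $\PP(X>x)$ equal
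\[
(1-\Phi(z))\exp\big(O((1+z^3)/\sqrt w)\big),
\]
where $\Phi$ is the normal distribution function. To see this, sum \eqref{loc} over the points $x+y$, $y\ge0$, and use $(x+y)^3\le4x^3+4y^3$. The average of $y^3w^{-2}e^{y^2/(8w)}$ under the weights $e^{-(x+y)^2/(2w)}$ is $O(w^{-1/2})$. Points beyond $\varepsilon w$ are negligible if $\varepsilon'$ is small.

The derivative of $-\log(1-\Phi)$ is at least $c(1+z)$ on $[z/2-1,\infty)$, and the left tail is treated symmetrically. Hence the normal quantile transform $\zeta$ of $X$ satisfies, for small $\varepsilon'$,
\begin{equation}\label{quant}
|X-\sqrt w\,\zeta|\le C(1+X^2/w)\qquad\text{if }|X|\le\varepsilon'w .
\end{equation}
This applies to $\Delta_*=X_{I_*}-G_{I_*}$.

Now condition on $X_I=s$, with $|s|/w_I$ small. The conditional law is unchanged if we tilt all $Y_i$ by $e^{uY_i}$, where $\varphi_I'(u)=s$. The tilted laws are $(\lambda,r/2)$-regular, and under them $X_I$ has mean $s$. Apply \eqref{cher} and \eqref{loc} to the tilted sums over $I'$, $I''$ and $I$. It follows that, conditionally, $X_{I'}-\varphi_{I'}'(u)$ satisfies the assumptions of \eqref{quant} with
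\[
w=\varphi_{I'}''(u)\varphi_{I''}''(u)/\varphi_I''(u)=\bar w_I\big(1+O(|s|/w_I)\big).
\]
Moreover $\varphi_{I'}'(u)=sw_{I'}/w_I+O(s^2/w_I)$. Thus $\Delta_I=X_{I'}-X_Iw_{I'}/w_I-\sqrt{\bar w_I}\,\zeta_I$ satisfies
\begin{equation}\label{cq}
|\Delta_I|\le C\big(1+(X_I^2+X_{I'}^2)/w_I\big)\qquad\text{if }|X_I|,|X_{I'}|\le\varepsilon''w_I,
\end{equation}
for some $\varepsilon''\le\min(\varepsilon',1)$. The bound also holds with $X_{I''}$ in place of $X_{I'}$.

\medskip\emph{Summation.}
Choose a constant $k_0$ so large that, by \eqref{cher}, $\PP(|X_I|>\varepsilon''w_I)\le e^{-4\lambda}$ whenever $|I|\ge k_0/3$. We discard these events for the fewer than $2L$ intervals of the construction. We also discard the events $|Y_i-\E Y_i|+\sigma_i|\zeta_i|>C\lambda$, each of probability at most $e^{-4\lambda}$. We may then assume $L\ge k_0$, and it suffices to bound the difference of the partial sums at the splitting points of intervals of length at least $k_0$.

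At the splitting point of $I$, this difference is $\Delta_I$ plus a convex combination of its values at the ends of $I$. By \eqref{quant} and \eqref{cq}, it is at most $C\sum_{j=0}^p(1+X_{I_j}^2/w_{I_j})$. Here $I_0=I'\subset I_1=I\subset\dots\subset I_p=I_*$ is the chain of ancestors, and $p=O(\lambda)$.

Let $H_0=I_0$ and $H_j=I_j\setminus I_{j-1}$. Since $|I_{j-1}|\le\frac23|I_j|$, Young's convolution inequality gives
\[
\sum_jX_{I_j}^2/w_{I_j}\le C\sum_jX_{H_j}^2/w_{H_j}.
\]
The $X_{H_j}$ are independent, and $|X_{H_j}|\le w_{H_j}$ off the discarded events. By \eqref{cher}, $\E\exp(c\,\mathbf 1_{\{|X_H|\le w_H\}}X_H^2/w_H)\le2$ for small $c$. The last sum is therefore at most $C\lambda$ outside a further event of probability $e^{-4\lambda}$. In total we have discarded probability $O(Le^{-4\lambda})\le e^{-2\lambda}$. \qed

\subsection{Coupling the depths in blocks}

Let $J\ge J_1$, with $J_1$ a large constant. Put
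\[
N=2^J,\qquad L=2^{\lfloor3J/5\rfloor},\qquad K=\lfloor20\log N\rfloor .
\]
The interval $(N,2N]$ is \emph{epoch} $J$. We cut it into \emph{blocks} $(n,n+L]$. Define
\[
\Theta_n=\Xi_n-(1+2\theta)S_n,\qquad v_i(x)=\sqrt{(t_{i-1}(x)-t_i(x))^+}=\sqrt{\frac{(x+\ell_i)^+}{i(i-1)}},
\]
where $\ell_i=\theta\log i+\theta i\log(1-1/i)=\theta\log i-\theta+O(1/i)$ is increasing.

\begin{prop}\label{block}
There are Gaussian innovations consisting, for each epoch in turn, of a variable $\eta_J$ followed by one vector $(\zeta_i)_{n<i\le n+L}$ for each block. The $\sigma$-field belonging to the block $(n,n+L]$ contains $\cF_{n+L}$, and the initial one contains $\cF_{2^{J_1}}$. Almost surely, uniformly over blocks,
\begin{align}
\sqrt N(\Theta_{2N}-\Theta_N)&=(\theta\log N)\,\eta_J+O(J^{1/4}),\label{eta}\\
\max_{n<k\le n+L}\Big|S_k-S_n-\sum_{n<i\le k}v_i(\Xi_N)\zeta_i\Big|&=O(J/N).\label{zeta}
\end{align}
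\end{prop}

\begin{proof}
For $N\le k\le j<2N$, let $Q_{k,j}$ be the minimum of $K$ and the quantile function of $\pi_{k,j}$. If two laws on $\mathbb N_0$ are at distance $\delta$, their truncated quantile functions differ on a set of measure at most $K\delta$. By Lemma \ref{prof}(a), eventually $Q_{i-1,i-1}$ is the quantile function of $\pi_{i-1}$, and the truncation changes each $\pi_{k,j}$ by $O(N^{-2})$. Integrals below are over $(0,1)$.

\medskip\emph{Step 1: the variable $\eta_J$.}
For $i$ in the epoch define the $\cF_N$-measurable objects
\[
y_i=Q_{N,i-1}-\int Q_{N,i-1},\qquad\kappa_i=\frac{\int y_i^3}{\int y_i^2},\qquad g_i=\frac{\sqrt N}{a_i}\Big(y_i^2-\int y_i^2-\kappa_iy_i\Big),
\]
with $0/0=0$. Then
\begin{equation}\label{orth}
\int g_i=\int g_i\,Q_{N,i-1}=0,\qquad|g_i|\le\epsilon_N:=3K^2N^{-1/2}.
\end{equation}
Take a new independent standard normal variable $\omega=\omega_J$ and put
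\[
R=\omega+\sum_{N<i\le2N}g_i(U_i).
\]
Let $\eta_J$ be the normal quantile transform of $R$ under its continuous conditional law given $\cF_N$. It is independent of everything in the earlier epochs.

By Lemma \ref{prof}(b,c), the cumulants of $y_i$ of orders $2,3,4$ are $\theta\log N+O(1)$. Hence $\kappa_i=1+O(1/J)$, and
\[
\tau^2:=\mathrm{Var}(R\mid\cF_N)=1+\sum_i\frac N{a_i^2}\big(2\theta^2\log^2N+O(J)\big),\qquad\text{so }\tau=\theta\log N+O(1).
\]
Esseen's mean central limit theorem \cite{Es} bounds the $L_1$ transport distance between a sum of independent centered variables $X_i$ and the normal law of equal variance by $C\sum\E|X_i|^3/\sum\E X_i^2$. Adding $\omega$ to both does not increase this distance, and the quantile coupling attains it. So $\E|R-\tau\eta_J|\le C\epsilon_N$. As $\omega_J,\eta_J=O(\sqrt{\log J})$, almost surely
\[
\sum_ig_i(U_i)=(\theta\log N)\eta_J+O(J^{1/4}).
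\]

By \eqref{incr}, the left side differs from $\sqrt N(\Theta_{2N}-\Theta_N)$ by $\tO(N^{-1/2})$ and the sum of the $(\cF_i)$-martingale differences
\[
d_i=\sqrt N(\xi_i^2-V_{i-1}-\xi_i)/a_i-g_i(U_i).
\]
The functions $Q_{i-1,i-1}$ and $Q_{N,i-1}$ differ on a set of measure $\tO(N^{-1/2})$. Therefore
\[
\E[d_i^2\mid\cF_{i-1}]=O\big((\kappa_i-1)^2J/N\big)+\tO(N^{-3/2})=O(1/(NJ)).
\]
Keep only the $d_i$ whose conditional variance is at most $N^{-1}J^{-3/4}$. Eventually these are all of them. By Chebyshev's inequality, their sum exceeds $J^{1/4}$ in absolute value with probability at most $J^{-5/4}$. This proves \eqref{eta}.

\medskip\emph{Step 2: the effect of revealing $R$.}
Attach independent auxiliary uniform variables to each time $i$. For $N\le i\le2N$, let $\cG_i$ be generated by $\cF_i$, the auxiliary variables up to time $i$, the $\omega_{J'}$ with $J'<J$, and $R$. Put
\[
\hat\omega_i=\E[\omega\mid\cG_i],\qquad\Lambda_i=\E[e^{2|\omega|}\mid\cG_i].
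\]
The $\Lambda_i$ are bounded in every $L_p$, so $|\hat\omega_i|\le\Lambda_i=\tO(1)$.

Given $\cG_{i-1}$ and $U_{i+1},\dots,U_{2N}$, the value $x=\omega+g_i(U_i)$ is known. The conditional density $p(u)$ of $U_i$ is proportional to $\exp(xg_i(u)-g_i(u)^2/2)$. By \eqref{orth}, $p(u)=1+\omega g_i(u)+O(\epsilon_N^2e^{|\omega|})$ with an absolute constant. Thus the density of $U_i$ given $\cG_{i-1}$ is
\[
p_i(u)=\E[p(u)\mid\cG_{i-1}]=1+\hat\omega_{i-1}g_i(u)+O(\epsilon_N^2\Lambda_{i-1}).
\]
By Bayes' formula, $\E[x\mid\cG_i]$ is the value of $\E[xp(u)\mid\cG_{i-1}]/p_i(u)$ at $u=U_i$. The numerator is $\hat\omega_{i-1}+O(\epsilon_N\Lambda_{i-1})$, and $|x-\omega|\le\epsilon_N$. Consequently
\[
|\hat\omega_i-\hat\omega_{i-1}|\le C\epsilon_N\Lambda_{i-1}^2\qquad\text{if }\Lambda_{i-1}\le N^{1/4}.
\]
Apply Azuma's inequality to these martingale differences multiplied by $\mathbf 1_{\{\Lambda_{i-1}\le N^\varepsilon\}}$, for each small $\varepsilon$. In the block $(n,n+L]$ we get $\hat\omega_i-\hat\omega_n=\tO(\sqrt{L/N})$, and hence
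\begin{equation}\label{tilt}
p_i(u)=1+\hat\omega_ng_i(u)+\tO(N^{-7/10}).
\end{equation}

\emph{Step 3: independent depths.}
For $i$ in the block $(n,n+L]$, let $\nu_i$ be the image of the density $1+\hat\omega_ng_i$ under $Q_{n,i-1}$. If $|\hat\omega_n|\epsilon_N>1$, which happens only finitely often, use the density $1$ instead. The laws $\nu_i$ are $\cG_n$-measurable.

By Lemma \ref{prof}(b), $Q_{n,i-1}$ differs from $Q_{i-1,i-1}$ on a set of measure $\tO(N^{-7/10})$, and from $Q_{N,i-1}$ on a set of measure $\tO(N^{-1/2})$. Using \eqref{orth}, \eqref{tilt} and \eqref{xi}, we obtain:
\begin{itemize}
\item The law of $D_i$ given $\cG_{i-1}$ is at distance $\tO(N^{-7/10})$ from $\nu_i$.
\item The mean of $\nu_i$ is $\int Q_{n,i-1}+\hat\omega_n\int(Q_{n,i-1}-Q_{N,i-1})g_i=\mu_{i-1}+\tO(N^{-7/10})$.
\item $\|\nu_i-\pi_{i-1}\|=\tO(N^{-1/2})$, so $\nu_i$ has variance $\sigma_i^2=\ell_i+\Xi_N+\tO(N^{-1/2})$.
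\end{itemize}
By \eqref{rec}, $\|\pi_{i-1}-\pi_n\|=O(L/N)$. Lemma \ref{prof}(c) thus shows that the $\nu_i$ are eventually $(\log n,r)$-regular, for a random $r$ which we may take rational.

At time $i$, couple $D_i$ maximally with a variable $Y_i$ whose law given $\cG_{i-1}$ is $\nu_i$. Given $\cG_n$, the $Y_i$ of the block are then independent. Eventually all conditional mismatch probabilities are at most $N^{-2/3}$. The probability that a block has $30$ mismatches at times where this bound holds is at most $(LN^{-2/3})^{30}\le N^{-2}$. So eventually every block has fewer than $30$ mismatches, each of size at most $K$.

Apply Proposition \ref{kmt} conditionally on $\cG_n$. It gives a $\cG_{n+L}$-measurable standard Gaussian vector $(\zeta_i)$ independent of $\cG_n$. Since $\eta_J$ is $\cG_N$-measurable, we have innovations in the stated order. The Borel--Cantelli lemma, used for each rational $r$, and the bounds on the means and mismatches give
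\[
\max_{n<k\le n+L}\Big|\sum_{n<i\le k}(\xi_i-\sigma_i\zeta_i)\Big|=O(J).
\]
By summation by parts, inserting the weights $1/a_i$ turns this bound into $O(J/N)$. Finally, the numbers $\sigma_i/a_i-v_i(\Xi_N)$ are $\cG_n$-measurable and $\tO(N^{-3/2})$. By the Gaussian tail bound, their partial sums against $\zeta_i$ are $\tO(\sqrt LN^{-3/2})=o(1/N)$. This proves \eqref{zeta}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\emph{Step 1: cancelling the block errors.}
Let $E_I$ be the difference inside the absolute value in \eqref{zeta} at the right end of the block $I$. For $i$ in the next block of the same epoch, put $h_i=E_I/(Lv_i(\Xi_N))$, provided that $|E_I|\le J^2/N$ and $v_i(\Xi_N)\ge1/N$. These conditions hold eventually. In all other cases put $h_i=0$.

The sum of the $h_i^2$ over epoch $J$ is at most $NJ^4/L^2$, which is summable in $J$. By Lemma \ref{gir}, the $\eta_J$ and the blocks of $\gamma_i=\zeta_i+h_i$ are Gaussian innovations under some $\PP'$ equivalent to $\PP$. The block errors telescope, so almost surely
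\begin{equation}\label{ep}
\max_{N<k\le2N}\Big|S_k-S_N-\sum_{N<i\le k}v_i(\Xi_N)\gamma_i\Big|=O(J/N).
\end{equation}
For large $J$, the difference $v_i(\Xi)-v_i(\Xi_N)$ is monotone in $i$ on the epoch, and it is $O(N^{-3/2}J^{3/4})$ by \eqref{xi}. Summation by parts and the law of the iterated logarithm for $\gamma$ give
\begin{equation}\label{repl}
\max_{N<k\le2N}\Big|\sum_{N<i\le k}(v_i(\Xi)-v_i(\Xi_N))\gamma_i\Big|=O(J/N).
\end{equation}

\emph{Step 2: writing the limits as Gaussian series.}
For an interval $I=(k,k']$ with $k$ large, let $v_I(x)=(v_i(x))_{i\in I}$ and define a linear map of $\R^I$ by
\begin{equation}\label{A}
A_I(x)y=y+\frac{\langle v_I(x)-v_I(0),y\rangle}{|v_I(0)|^2}\,v_I(0).
\end{equation}
It satisfies $\langle v_I(0),A_I(x)y\rangle=\langle v_I(x),y\rangle$. Also $\|A_I(x)-\mathrm{Id}\|_{HS}=O(1/\log k)$, uniformly for bounded $x$. If this norm exceeds $(\log k)^{-2/3}$, we redefine $A_I(x)$ as the identity. For epoch $J$ we write $A^J$, $v^J$ and $\gamma^J$ for the map and the vectors.

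Put $\tau_J=\theta N^{-1/2}\log N$ and
\[
e_J=\Theta_{2N}-\Theta_N-\tau_J\eta_J,\qquad e'_J=S_{2N}-S_N-\langle v^J(\Xi_N),\gamma^J\rangle .
\]
By \eqref{eta} and \eqref{ep}, $e_J=O(N^{-1/2}J^{1/4})$ and $e'_J=O(J/N)$. Note that $|v^J(0)|^2\asymp J/N$. Define
\[
\tilde\eta_J=\eta_J+\frac{e_{J-1}}{\tau_J},\qquad\tilde\gamma^J=A^J(\Xi_N)\gamma^J+\frac{e'_{J-1}}{|v^J(0)|^2}\,v^J(0).
\]
Here a shift is omitted if $J=J_1$ or if its norm exceeds $J^{-2/3}$. The shifts are almost surely $O(J^{-3/4})$, so this happens only finitely often. Apply Lemma \ref{gir} under $\PP'$, with one step per epoch. The pairs $(\tilde\eta_J,\tilde\gamma^J)$ are Gaussian innovations under an equivalent measure $\PP''$.

Let $\Theta=\Xi-(1+2\theta)S$. By telescoping, almost surely, for all large $j$,
\begin{equation}\label{series}
S=S_{2^j}-e'_{j-1}+\sum_{J\ge j}\langle v^J(0),\tilde\gamma^J\rangle,\qquad
\Theta=\Theta_{2^j}-e_{j-1}+\sum_{J\ge j}\tau_J\tilde\eta_J .
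\end{equation}
Fix $j$. Under $\PP''$, the terms with $J=j$ form a nondegenerate Gaussian pair, independent of the earlier epochs and of all later innovations. So the pair of right-hand sides in \eqref{series} has a conditional density given $(\tilde\gamma^J)_{J>j}$. A tail set does not depend on the earlier coordinates of $\tilde\gamma$. Fubini's theorem and a union over $j$ therefore show that $(S,\Theta,\tilde\gamma)$ avoids each null tail set almost surely. The same then holds for $(S,\Xi,\tilde\gamma)$. In particular, $(S,\Xi)$ has a density.

\medskip\emph{Step 3: the Brownian motion.}
Put $\hat\gamma^J=A^J(\Xi)^{-1}\tilde\gamma^J$. For fixed $x$, Lemma \ref{gir} shows that the map $(y^J)\mapsto(A^J(x)^{-1}y^J)$ sends $\mathbb G$ to an equivalent measure. Hence $(S,\Xi,\hat\gamma)$ also avoids each null tail set. Lemma \ref{gold} provides $\gamma^*$ with law $\mathbb G$, independent of $(S,\Xi)$ under $\PP$, and eventually equal to $\hat\gamma$.

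For large $J$, by \eqref{A},
\[
A^J(\Xi)(\hat\gamma^J-\gamma^J)=\frac{\langle v^J(\Xi_N)-v^J(\Xi),\gamma^J\rangle+e'_{J-1}}{|v^J(0)|^2}\,v^J(0).
\]
Thus $|v^J(\Xi)|\,|\hat\gamma^J-\gamma^J|=O(J/N)$ by \eqref{repl}. Together with \eqref{repl} and the Cauchy--Schwarz inequality, this shows that \eqref{ep} remains true with $v_i(\Xi)\gamma_i^*$ in place of $v_i(\Xi_N)\gamma_i$. Summing over epochs,
\[
S_n-S=-\sum_{i>n}v_i(\Xi)\gamma_i^*+O\Big(\frac{\log n}n\Big).
\]
Condition on $(S,\Xi)$. From some index on, $t_n(\Xi)$ decreases to zero, and the series on the right, with its sign, has the law of a Brownian motion sampled at the times $t_n(\Xi)$. Extend it to a process $B$ whose conditional law is Wiener measure. Then $B$ is independent of $(S,\Xi)$. \qed

\subsection{Optimality and consequences}

\begin{proof}[Proof of Theorem \ref{lower}]
We have $c_*-\theta>\sqrt{2\theta}$, because $c\log(c/\theta)-c+\theta<(c-\theta)^2/(2\theta)$ for $c>\theta$. For a sequence $x$, put $F(x)=\limsup n(x_n-x_{n-1})/\log n$, and let $X_n=S_n-S$.

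The height $\max_{k\le n}D_k$, divided by $\log n$, tends to $c_*$ in probability; see \cite{Pi,BDMS} and \cite[Section 13]{HJ}. Hence $\limsup D_n/\log n\ge c_*$ almost surely. The Bernoulli representation gives $\PP(D_n\le\E D_n-y)\le e^{-y^2/(2\E D_n)}$, so $\liminf D_n/\log n\ge\theta-\sqrt{2\theta}$. Since $\mu_n=\theta\log n+O(1)$, \eqref{incr} yields
\[
F(X)\ge c_*-\theta,\qquad F(-X)\le\sqrt{2\theta}.
\]
Let $\delta=(c_*-\theta-\sqrt{2\theta})/4$. If the limit superior in the theorem is less than $\delta$, then $F(G)>F(X)-2\delta\ge F(-X)+2\delta>F(-G)$. By symmetry, $F(G)>F(-G)$ has probability at most $1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{det}]
For $0<\alpha<1$ and large $l$, put $k_l=\lfloor\exp(l^\alpha)\rfloor$. Then $q_l=1/k_l-1/k_{l+1}\asymp l^{\alpha-1}/k_l$.

First let $\alpha>1/2$. On each interval $I=(k_l,k_{l+1}]$, apply $A_I(\Xi)$ to $\gamma^*$, and call the result $\gamma^\circ$. For fixed $\Xi$, the norms $\|A_I(\Xi)-\mathrm{Id}\|_{HS}=O(l^{-\alpha})$ are square summable. By Lemmas \ref{gir} and \ref{gold}, $\gamma^\circ$ eventually agrees with a sequence of law $\mathbb G$. So there is a Brownian motion $B'$ with $B'(t_n(0))=-\sum_{i>n}v_i(0)\gamma_i^\circ$ for large $n$.

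By \eqref{A}, $B'(t_n(0))-B(t_n(\Xi))$ vanishes at $n=k_l$ for large $l$. For $n\in I$, its absolute value is at most
\[
2\max_{k\in I}\Big|\sum_{k_l<i\le k}(v_i(\Xi)-v_i(0))\gamma_i^*\Big| .
\]
Given $\Xi$, the full sum has variance $O(l^{-2\alpha}\,l^\alpha q_l)=O(1/(lk_l))$. By L\'evy's inequality, the maximum is almost surely $O(\sqrt{(\log l)/(lk_l)})$. Since $l\sim(\log n)^{1/\alpha}$, the first claim follows for $\alpha$ close to $1/2$.

Now take $\alpha<1/2$ with $\alpha(1+\varepsilon)>1/2$. For a sequence $x$ and a large fixed $l_0$, put
\[
z_l(x)=\frac{x_{k_l}-x_{k_{l+1}}}{\sqrt{q_l}},\qquad H(x)=\limsup_{p\to\infty}\frac1p\sum_{l_0\le l\le p}\big(z_l(x)^2-\theta\log k_l+\theta\big).
\]
Let $x_n=B(t_n(\Xi))$. Given $\Xi$, the $z_l(x)$ with large $l$ are independent and centered normal, with variances $\theta\log k_l-\theta+\Xi+o(1)$. As $\sum l^{2\alpha-2}<\infty$, Kolmogorov's strong law gives $H(x)=\Xi$. Moreover $z_l(x)=O(l^{\alpha/2}\sqrt{\log l})$.

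A perturbation of $x_n$ by $O(n^{-1/2}(\log n)^{-1-\varepsilon})$ therefore changes $z_l(x)^2$ by $O(l^{1/2-\alpha(1+\varepsilon)}\sqrt{\log l})=o(1)$. By Theorem \ref{main}, the event in question implies $H((B'(s_n))_n)=\Xi$. The left side is almost surely constant by Blumenthal's zero--one law, whereas $\Xi$ has a density.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Part (i) follows from Theorem \ref{main} and \eqref{mom}. For the rest, condition on $\Xi$ and write $t_n=t_n(\Xi)$. By L\'evy's modulus of continuity,
\[
S_n-S=B(t)+O((\log n)/n)\qquad\text{uniformly for }t\in[t_{n+1},t_n].
\]
Part (iii) now follows from Chung's law, $\liminf_{t\downarrow0}\sqrt{t^{-1}\log\log(1/t)}\,\sup_{s\le t}|B(s)|=\pi/\sqrt8$.

Likewise $Z_n$ inherits the law of the iterated logarithm. By the usual truncation we may thus assume in (ii) that $1\le b_n/\sqrt{\log\log n}\le2$. Then $Z_n=B(t)/\sqrt t+o(1/b_n)$ on $[t_{n+1},t_n]$. Kolmogorov's test states that, for $b(t)$ increasing as $t\downarrow0$, the inequality $B(t)>\sqrt t\,b(t)$ holds for arbitrarily small $t$ with probability $0$ or $1$ according as $\int_{0+}b(t)e^{-b(t)^2/2}\,dt/t$ converges or diverges. Apply it to the functions equal to $b_n\pm1/b_n$ on $(t_{n+1},t_n]$. Since $\log(t_n/t_{n+1})\sim1/n$, both integrals converge exactly when the series in (ii) does. The same argument applies to $-B$.
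\end{proof}

\small
\begin{thebibliography}{99}
\bibitem{BDMS} N. Broutin, L. Devroye, E. McLeish and M. de la Salle. The height of increasing trees. \emph{Random Structures Algorithms} 32 (2008).
\bibitem{Es} C.-G. Esseen. On mean central limit theorems. \emph{Kungl. Tekn. H\"ogsk. Handl. Stockholm} 121 (1958).
\bibitem{Fu} M. Fuchs. A note on the Quicksort asymptotics. \emph{Random Structures Algorithms} 46 (2015).
\bibitem{GW} M. Ga{\l}\c{a}zka and H. Wdowicka. Total path length in power-weight recursive trees: martingale limits and global fluctuations. arXiv:2610.00614.
\bibitem{Go} S. Goldstein. Maximal coupling. \emph{Z. Wahrsch. Verw. Gebiete} 46 (1979).
\bibitem{GZ} F. G\"otze and A. Yu. Zaitsev. Multidimensional Hungarian construction for vectors with almost Gaussian smooth distributions. arXiv:1402.1420.
\bibitem{GK} R. Gr\"ubel and Z. Kabluchko. A functional central limit theorem for branching random walks, almost sure weak convergence and applications to random trees. \emph{Ann. Appl. Probab.} 26 (2016).
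\bibitem{He} C. C. Heyde. On central limit and iterated logarithm supplements to the martingale convergence theorem. \emph{J. Appl. Probab.} 14 (1977).
\bibitem{HJ} C. Holmgren and S. Janson. Fringe trees, Crump--Mode--Jagers branching processes and $m$-ary search trees. \emph{Probab. Surv.} 14 (2017).
\bibitem{IK} A. Iksanov and Z. Kabluchko. A central limit theorem and a law of the iterated logarithm for the Biggins martingale of the supercritical branching random walk. \emph{J. Appl. Probab.} 53 (2016).
\bibitem{KMS} Z. Kabluchko, A. Marynych and H. Sulzbach. General Edgeworth expansions with applications to profiles of random trees. \emph{Ann. Appl. Probab.} 27 (2017).
\bibitem{KMT} J. Koml\'os, P. Major and G. Tusn\'ady. An approximation of partial sums of independent RV's, and the sample DF, I, II. \emph{Z. Wahrsch. Verw. Gebiete} 32 (1975), 34 (1976).
\bibitem{KS} M. Kuba and H. Sulzbach. On martingale tail sums in affine two-color urn models with multiple drawings. arXiv:1511.01618.
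\bibitem{Ne} R. Neininger. Refined Quicksort asymptotics. \emph{Random Structures Algorithms} 46 (2015).
\bibitem{Pi} B. Pittel. Note on the heights of random recursive trees and random $m$-ary search trees. \emph{Random Structures Algorithms} 5 (1994).
\bibitem{Re} M. R\'egnier. A limiting distribution for quicksort. \emph{RAIRO Inform. Th\'eor. Appl.} 23 (1989).
\bibitem{Su} H. Sulzbach. On martingale tail sums for the path length in random trees. arXiv:1412.3508.
\bibitem{Th} H. Thorisson. \emph{Coupling, Stationarity, and Regeneration.} Springer, 2000.
\end{thebibliography}
\end{document}
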